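\documentclass{amsart}

\usepackage{mathtools,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\St}{star}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\setminus}{\smallsetminus}

\title[Decidability of stability for piecewise constant systems]{A Poincar\'e-Bendixson theorem for homogeneous inclusions and the decidability of stability for piecewise constant systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

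\begin{document}

\begin{abstract}
We determine the dimensions in which an algorithm can decide the stability of a vector field which is piecewise constant on a polyhedral partition. Lyapunov stability and asymptotic stability are both decidable in dimension three and both undecidable in every dimension from four upwards, whether or not sliding motions are admitted. For these systems this closes the gap between the planar algorithm and the five-dimensional undecidability theorem of P.~Prabhakar and M.~Viswanathan. Using a Poincar\'e-Bendixson theorem for upper semicontinuous homogeneous differential inclusions, we also show that in dimension three asymptotic stability is decidable for all polyhedral differential inclusions and, assuming Schanuel's conjecture, for all conewise linear systems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and motivation}

Suppose that $\R^d$ is covered by finitely many closed convex polyhedral cones $C_1,\ldots,C_k$, and that a vector $v_i \in \R^d$ is attached to each $C_i$. We call
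\begin{equation}\label{eq:poly}
\dot x(t) \in F(x(t)), \qquad F(x) \coloneqq \conv\{v_i \colon x \in C_i\}
\end{equation}
a \emph{polyhedral inclusion}. Its \emph{solutions} are the absolutely continuous functions which satisfy \eqref{eq:poly} almost everywhere. If the interiors of the cones are nonempty and pairwise disjoint then we speak of a \emph{piecewise constant system}, and the solutions are those of Filippov \cite{Fi88} for the discontinuous vector field which equals $v_i$ on $C_i$. Replacing each $v_i$ with a linear vector field $A_ix$ in a piecewise constant system produces a \emph{conewise linear system}. In the theory of hybrid systems, where piecewise constant systems are known as PCD systems, a narrower notion of trajectory is usual. An \emph{execution} is a continuous piecewise affine function, with finitely many pieces on each bounded interval, each piece of which lies in some $C_i$ and has velocity $v_i$. Every execution is a solution, but executions do not slide along attracting discontinuities and do not continue past an accumulation of switching times.

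For either notion of trajectory we call the system \emph{Lyapunov stable} if there is a constant $C$ such that $\|x(t)\| \leq C\|x(0)\|$ for all trajectories $x$ and all $t\geq 0$ in their domains, and \emph{asymptotically stable} if in addition every trajectory defined on $[0,\infty)$ tends to zero. By scaling these are equivalent to the usual local definitions. Since every polyhedral partition is conical near the origin, nothing is lost by considering only cones. In algorithmic statements all data are rational, and solutions rather than executions are meant unless we say otherwise. This article is concerned with the following problem:

\begin{question}[cf.~\cite{PV13}]\label{qu:main}
For which $d$ is there an algorithm which decides whether a given piecewise constant system on $\R^d$ is Lyapunov stable, or whether it is asymptotically stable?
\end{question}

This is the piecewise constant counterpart of V.I.~Arnold's question \cite{Ar76} on the decidability of stability for polynomial vector fields. Arnold's question has recently been answered in the negative by M.~Korda \cite{Ko26} for Lyapunov stability and by I.O.~Shevchenko, J.~Liu and X.~Liu \cite{SLL26} for asymptotic stability, in both cases in sufficiently high dimension. For homogeneous polynomial fields the least dimension in which undecidability occurs is left open in \cite[\S11.3]{SLL26}. In discrete time, global asymptotic stability of piecewise affine maps was shown to be undecidable in \cite{BBKT01}.

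What is known about Question~\ref{qu:main} depends on the dimension. In the plane, a trajectory which crosses a sector from one side to the other has its norm multiplied by a constant depending only on the sector, and stability reduces to a question about cycles in a finite weighted graph. In this way Prabhakar and Viswanathan \cite{PV13} proved that both kinds of stability are decidable for a class of planar hybrid automata which includes the piecewise constant systems. In the same article they proved that the stability problem for such automata is undecidable in dimension five. Dimensions three and four have to our knowledge remained open. The planar reduction fails in dimension three, as is observed in \cite[\S6.2]{DP21}, and reachability for three-dimensional piecewise constant vector fields is undecidable by a theorem of E.~Asarin, O.~Maler and A.~Pnueli \cite{AMP95}. For conewise linear systems, exact stability tests are available in the plane \cite{IH06}. In dimension three even the continuous matching of two stable linear fields can be unstable \cite{CFPT06}, and the exact criteria of which we are aware concern special families with a single switching surface \cite{EO15,Si26}.

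There is a natural reason to expect the threshold to lie between three and four. The systems are invariant under scaling, so trajectories in $\R^3$ project to trajectories on the $2$-sphere. One may therefore hope that instability is always witnessed by a trajectory which returns to a multiple $\lambda \geq 1$ of its starting point. Three difficulties must be met before this becomes an algorithm. Firstly, the projected trajectories are not unique and depend discontinuously on their initial points, and for a polyhedral inclusion they may cross the same surface in both directions. Secondly, a witness may switch infinitely often in finite time, and so need not have a finite description. Thirdly, for Lyapunov stability the hope is too optimistic: an unbounded trajectory may grow only linearly in the number of its circuits, in the manner of a Jordan block. In dimension four the difficulty is of another kind. Turing machines can be simulated, but stability concerns all trajectories, including those which encode no computation and those which slide along the discontinuities.

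In this article we answer Question~\ref{qu:main} in all of the remaining dimensions. For solutions and for executions alike, both kinds of stability are decidable when $d=3$ (Theorem~\ref{th:pcd}) and undecidable when $d \geq 4$ (Theorem~\ref{th:undec}). The second result also lowers the dimension in the undecidability theorem of \cite{PV13} from five to four. In dimension three we show further that asymptotic stability is decidable for arbitrary polyhedral inclusions (Theorem~\ref{th:poly}) and for conewise linear systems (Theorem~\ref{th:conewise}). The last of these results assumes Schanuel's conjecture, and all of the others are unconditional. In \S\ref{se:core} we prove the Poincar\'e-Bendixson theorem which disposes of the first difficulty. The algorithms are constructed in \S\ref{se:app}, undecidability is proved in \S\ref{se:undec}, and \S\ref{se:future} records some problems which our methods leave open.

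\section{A Poincar\'e-Bendixson theorem for homogeneous inclusions}\label{se:core}

\subsection{Principal definitions and results}

Throughout the article $\|\cdot\|$ denotes the Euclidean norm, and the \emph{projection} of a nonzero vector $x$ is $x/\|x\|$.

\begin{definition}
A \emph{homogeneous inclusion} on $\R^d$ is an inclusion $\dot x \in G(x)$ in which $G$ has closed graph and nonempty convex values, satisfies $G(\lambda x)=\lambda G(x)$ for all $\lambda \geq 0$, and admits a constant $M\geq 1$ such that $\|v\| \leq M\|x\|$ whenever $v \in G(x)$. It is \emph{exponentially stable} if there are $C,\kappa>0$ such that $\|x(t)\| \leq Ce^{-\kappa t}\|x(0)\|$ for every solution $x$ and every $t\geq 0$.
\end{definition}

\begin{definition}
A \emph{radial point} of an inclusion $G$ is a point $x \neq 0$ such that $G(x)$ contains a non-negative multiple of $x$. A \emph{cycle} with period $T>0$ and \emph{multiplier} $\lambda>0$ is a solution $x \colon [0,T] \to \R^d\setminus\{0\}$ such that $x(T)=\lambda x(0)$. A cycle is \emph{simple} if its projection is injective on $[0,T)$.
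\end{definition}

A radial point gives rise to a solution $t\mapsto e^{at}x$ with $a\geq 0$, and a cycle can be continued indefinitely by rescaling. Hence a radial point, or a cycle with multiplier at least one, is incompatible with asymptotic stability. In dimension three these are the only obstructions:

\begin{theorem}\label{th:pb}
Let $G$ be a homogeneous inclusion on $\R^3$ which is not exponentially stable. Then $G$ has either a radial point or a simple cycle with multiplier at least one.
\end{theorem}

\begin{remark}
For smooth homogeneous vector fields a criterion of this kind goes back to C.~Coleman \cite{Co60}, and for linear differential inclusions it was studied by E.~Pyatnitskiy and L.~Rapoport \cite{PR96}. The closest earlier result is that of J.~Bochi and I.D.~Morris \cite[\S\S3.3--3.4]{BM26}. They obtain non-decaying periodically switched trajectories for three-dimensional linear switched systems which are not exponentially stable, and likewise for switched systems of homogeneous Lipschitz vector fields under the further hypothesis of Lyapunov stability. Our systems are discontinuous and their Lyapunov stability is not known in advance, so we can make neither assumption. The idea of cutting a long planar trajectory into Jordan curves, one of which performs as well as the whole, is taken from the work of Z.~Artstein and I.~Bright on periodic optimisation \cite{AB10}; see also \cite{Br15}.
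\end{remark}

The proof runs as follows. In the absence of radial points, the logarithm of the norm decreases at a definite rate along every solution, up to an error given by the integral of a fixed $1$-form along the projection. By Stokes' theorem this error is bounded on Jordan curves, so that a Jordan curve along which there is no decay cannot have a long period. We decompose a long non-decaying solution into Jordan curves which are nearly cycles, and this bound allows us to pass to a limit.

We use the following standard fact about approximate solutions, for which see \cite[\S7]{Fi88}. The exceptional sets in its statement may be removed by subtracting from $x_n$ the integral of $\dot x_n$ over them.

\begin{lemma}\label{le:limit}
Let $H$ be a locally bounded set-valued map on $\R^d$ with closed graph and nonempty convex values. Let $x_n \colon [0,T] \to \R^d$ be uniformly Lipschitz functions converging uniformly to $x$, and let $\varepsilon_n \to 0$. Suppose that for all $t$ outside a set of measure at most $\varepsilon_n$, the vector $\dot x_n(t)$ lies within distance $\varepsilon_n$ of $\conv \bigcup\{H(y) \colon \|y-x_n(t)\| \leq \varepsilon_n\}$. Then $\dot x \in H(x)$ almost everywhere.
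\end{lemma}

For $\eta>0$ we write $G_\eta(x)$ for the set of all vectors which lie within distance $\eta\|x\|$ of $\conv\bigcup\{G(y) \colon \|y-x\| \leq \eta\|x\|\}$. Clearly $G_\eta(\lambda x)=\lambda G_\eta(x)$ for all $\lambda>0$.

The \emph{growth} of a path $x \colon [0,T] \to \R^d\setminus\{0\}$ is the number $\log(\|x(T)\|/\|x(0)\|)$. If $x(s)$ and $x(t)$ have the same projection, where $s<t$, then we may \emph{split} $x$ into two paths. The first is the restriction of $x$ to $[s,t]$. The second is the restriction to $[0,s]$ followed by a rescaled copy of the restriction to $[t,T]$. The growths of these two paths add up to the growth of $x$.

\subsection{Proof of Theorem~\ref{th:pb}}\label{ss:pb}

Assume that $G$ has no radial point. For each $\theta \in S^2$ we may strictly separate the compact convex set $G(\theta)$ from the ray $[0,\infty)\theta$. After a small perturbation this gives a vector $p$ such that $p\cdot\theta>0$ and $p \cdot v<0$ for all $v \in G(\theta)$. The same vector serves at all nearby points of $S^2$. Using a partition of unity and then normalising, we obtain a smooth function $p \colon S^2 \to \R^3$ and a constant $c>0$ such that for all sufficiently small $\eta$,
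\begin{equation}\label{eq:p}
p(\theta)\cdot\theta=1 \quad\text{and}\quad p(\theta)\cdot v \leq -c \qquad\text{for all }\theta\in S^2,\ v \in G_\eta(\theta).
\end{equation}
Let $\alpha$ be the $1$-form $p \cdot d\theta$ on $S^2$, and let $P\coloneqq\max\|p\|$. Along any Lipschitz path $x=e^r\theta$ with $\theta\in S^2$ we have
\begin{equation}\label{eq:polar}
p(\theta)\cdot\frac{\dot x}{\|x\|}=\dot r+\alpha(\dot\theta).
\end{equation}
There is a constant $A$ such that every closed Lipschitz curve $\gamma$ in $S^2$ satisfies
\begin{equation}\label{eq:flux}
\left|\oint_\gamma\alpha\right| \leq A\operatorname{length}(\gamma)^2,\qquad\text{and}\qquad \left|\oint_\gamma\alpha\right| \leq A \quad\text{if $\gamma$ is a Jordan polygon.}
\end{equation}
The first bound holds because $p$ is Lipschitz and a constant vector integrates to zero around $\gamma$. The second is Stokes' theorem.

Fix a small $\eta\in(0,1)$, define $L\coloneqq 2M+1$ and $K\coloneqq (L+1)/\eta$, and choose $T$ so large that $\eta T>1+K\pi$. Since $G$ is not exponentially stable, some solution on $[0,T]$ has growth at least $-\log 2$. Replace this solution by a fine piecewise affine interpolation and perturb its vertices slightly. This produces a piecewise affine path $y$ which has growth at least $-1$, satisfies $\dot y \in G_\eta(y)$, and has its vertices in general position. Append to $y$ a path of constant norm, called the \emph{jump}, whose projection returns to the projection of $y(0)$ along a shortest geodesic at unit speed. The extended path satisfies $\|\dot y\| \leq L\|y\|$, and it projects to a closed spherical polygon whose only self-intersections are finitely many transverse double points.

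By repeated splitting we decompose this path into finitely many paths $y_j$, each of which projects to a Jordan polygon. Let $T_j$ be the duration of $y_j$, let $g_j$ be its growth, and let $b_j$ be the time which it spends on the jump. Then
\[
\sum_j \left(g_j+\eta T_j-Kb_j\right) \geq -1+\eta T-K\pi>0,
\]
so $g_j+\eta T_j>Kb_j$ for some $j$. Since $g_j \leq LT_j$, for this $j$ we have
\begin{equation}\label{eq:good}
g_j>-\eta T_j \qquad\text{and}\qquad b_j<\eta T_j.
\end{equation}
Integrating \eqref{eq:polar} along $y_j$ and using \eqref{eq:p} gives $g_j+\oint\alpha \leq -c(T_j-b_j)+Pb_j$. If $\eta(1+c+P)\leq c/2$ then \eqref{eq:good} yields $|\oint\alpha| \geq cT_j/2$, and hence by \eqref{eq:flux}
\[
\frac{c}{2AL^2} \leq T_j \leq \frac{2A}{c}.
\]
These bounds do not depend on $\eta$. Normalise $y_j$ so that it starts on $S^2$, and let $\eta \to 0$ along a suitable sequence. By the Arzel\`a-Ascoli theorem, Lemma~\ref{le:limit} and \eqref{eq:good}, the paths converge to a cycle with multiplier at least one.

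If a cycle with multiplier at least one has period $T$, then \eqref{eq:p}--\eqref{eq:flux} give $cT \leq AM^2T^2$. The periods of such cycles are therefore bounded away from zero, and by Lemma~\ref{le:limit} there is one of least period. If it were not simple then we could split it into two cycles of smaller period, one of which would have multiplier at least one. It is therefore simple, and the theorem is proved. \qed

\section{Applications in dimension three}\label{se:app}

\subsection{Certifying stability}

We repeatedly use Tarski's theorem \cite{Ta51} that the truth of a first-order sentence over the ordered field $\R$, with rational coefficients, can be decided by an algorithm. The two lemmas of this subsection hold in every dimension. We write $\|x\|_1\coloneqq\sum_j|x_j|$.

\begin{lemma}\label{le:time}
A polyhedral inclusion $F$ is Lyapunov stable, or asymptotically stable, if and only if the homogeneous inclusion $G(x)\coloneqq\|x\|_1F(x)$ has the same property.
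\end{lemma}

\begin{proof}
Away from the origin, solutions of $F$ with time $t$ correspond to solutions of $G$ with time $s$ via $dt=\|x\|_1\,ds$. If $G$ is Lyapunov stable then by continuity no solution of $F$ can leave the origin, and the statement on Lyapunov stability follows. Suppose that both inclusions are Lyapunov stable. If a solution of either on $[0,\infty)$ does not tend to zero, then its norm is bounded above and bounded away from zero. It therefore corresponds to a solution of the other inclusion on $[0,\infty)$ with the same property.
\end{proof}

\begin{lemma}\label{le:semi}
There is an algorithm which, given a homogeneous inclusion $G$ whose graph is a semialgebraic set defined over $\Q$ and a rational value of $M$, terminates if and only if $G$ is exponentially stable.
\end{lemma}

\begin{proof}
For integers $m \geq 1$ and $n \geq M$ consider the following statement: every sequence $x_0,\ldots,x_{mn}$ such that $n(x_{j+1}-x_j) \in G_{2M/n}(x_j)$ for all $j$ satisfies $\|x_{mn}\| \leq \frac12\|x_0\|$. By Carath\'eodory's theorem on convex hulls this is a first-order sentence. The algorithm searches for a pair $(m,n)$ for which it is true.

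In time $1/n$ a solution starting at $x$ moves a distance at most $(e^{M/n}-1)\|x\| \leq 2M\|x\|/n$, so its values at the times $j/n$ form such a sequence. The truth of any one of the statements therefore implies exponential stability. Conversely, suppose that $\|x(m)\|\leq\frac13\|x(0)\|$ for every solution. Then the statement holds for all large $n$, since otherwise the piecewise affine interpolations of normalised counterexamples would by Lemma~\ref{le:limit} accumulate on a solution with $\|x(m)\| \geq \frac12\|x(0)\|>0$.
\end{proof}

By Theorem~\ref{th:pb}, asymptotic and exponential stability are equivalent for homogeneous inclusions on $\R^3$. To decide asymptotic stability in that dimension it therefore suffices to find a second algorithm which terminates precisely when stability fails, and to run it in parallel with that of Lemma~\ref{le:semi}. The existence of a radial point is a first-order sentence. What remains is to replace a simple cycle by an object with a finite description.

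\subsection{Asymptotic stability of polyhedral inclusions}

\begin{theorem}\label{th:poly}
There is an algorithm which decides whether a given polyhedral inclusion on $\R^3$ is asymptotically stable.
\end{theorem}

We first fix some terminology for the remainder of \S\ref{se:app}. Compute a complete rational simplicial fan such that every $C_i$ is a union of its cones. The nonzero cones of the fan are called \emph{cells}, and those of dimensions one, two and three are called \emph{rays}, \emph{walls} and \emph{chambers} respectively. Cells are closed. The relative interior $\tau^\circ$ of a cell $\tau$ is called an \emph{open} cell, and $\St(\tau)$ denotes the union of the sets $\sigma^\circ$ over all cells $\sigma\supseteq\tau$. This is an open subset of $\R^3$. On $\tau^\circ$ the map $F$ has a constant value $F_\tau$. Moreover $F(x) \supseteq F_\tau$ for $x \in \tau$, and $F(x) \subseteq F_\tau$ for $x \in \St(\tau)$. Define
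\begin{equation}\label{eq:K}
K_\tau\coloneqq\cone(F_\tau)\cap\Span\tau,
\end{equation}
where $\cone(X)$ is the set of non-negative linear combinations of elements of $X$, and always contains zero.

\begin{definition}\label{de:chain}
A \emph{move} from $x$ to $y$ with \emph{label} $\tau$ is a pair of points $x,y \in \tau$ such that $y-x \in K_\tau$. A \emph{chain} is a finite sequence of moves, each beginning where the previous one ends. We identify a chain with the polygonal path through its vertices.
\end{definition}

Every chain is traced by a solution. Conversely, if a solution has its endpoints in $\tau$ and all of its other points in $\St(\tau)$, then by integration its endpoints form a move with label $\tau$.

\begin{lemma}\label{le:straight}
Let $x$ be a solution on a compact interval which meets no ray. Then the endpoints of $x$ are joined by a chain, each of whose labels is a cell $\tau$ such that $x$ meets $\tau^\circ$.
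\end{lemma}

\begin{proof}
Cut $x$ into finitely many pieces, each contained in the star of some wall $E$. A piece which does not meet $E$ lies in an open chamber and gives one move. Any other piece gives at most three moves when it is cut at its first and last visits to $E$.
\end{proof}

A solution which reaches a ray may do so by switching infinitely often, and to account for this we introduce a second kind of step. Let $z$ be a point and let $h$ be a homothety with centre $z$ and ratio $q \in (0,1)$. Suppose that some chain leads from $x$ to $h(x)$ and that all of its labels contain $z$. Since cells are convex, the images of this chain under $h,h^2,\ldots$ are again chains. Their durations decrease geometrically, so together they form a solution from $x$ to $z$. We then say that a \emph{spiral} leads from $x$ to $z$. Symmetrically, a spiral leads from $z$ to $x$ if there is a chain from $h(x)$ to $x$ all of whose labels contain $z$.

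\begin{lemma}\label{le:landing}
Suppose that $F$ has no radial point. Let $x$ be a solution such that $z\coloneqq x(t_0)$ is a nonzero point of a ray $\rho$, and such that $x(t)\notin\rho$ for all $t\neq t_0$ near $t_0$. Then for all $t<t_0$ close enough to $t_0$ there exists $\mu \geq 1$ such that $x(t)$ is joined to $\mu z$ by a chain followed by at most one spiral. Likewise, for all $t>t_0$ close enough to $t_0$ there exists $\mu' \in (0,1]$ such that $\mu'z$ is joined to $x(t)$ by at most one spiral followed by a chain.
\end{lemma}

\begin{proof}
As at the beginning of \S\ref{ss:pb}, we may choose a linear functional $\ell$ such that $\ell(z)>0$ and $\ell(v) \leq -\max\{1,\|v\|\}$ for all $v \in F_\rho$. Let $\Lambda$ be the line spanned by $\rho$, and define
\[
F^\rho(y)\coloneqq\conv\{v_i \colon \rho\subseteq C_i \text{ and } y \in C_i+\Lambda\}.
\]
This map takes values in subsets of $F_\rho$, agrees with $F$ on $\St(\rho)$, and is invariant under homotheties with positive ratio and centre on $\Lambda$. Define the \emph{cost} of a solution of $F^\rho$ to be the amount by which $\ell$ decreases along it. The cost is an upper bound for both its length and its duration.

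Let $a\coloneqq x(t)$, where $t<t_0$ is close to $t_0$. By Lemma~\ref{le:limit}, among the solutions of $F^\rho$ from $a$ to $\Lambda$ there is one of least cost, say $y$. It meets $\Lambda$ only at its endpoint $z'$, and $\ell(z') \geq \ell(z)$, so that $z'=\mu z$ with $\mu\geq 1$. The length of $y$ is at most $\ell(a)-\ell(z)$. Hence if $t$ is close enough to $t_0$ then $y$ lies in $\St(\rho)$ and is a solution of $F$. If a final portion of $y$, without its endpoint, lies in an open chamber, then Lemma~\ref{le:straight} and one further move give a chain from $a$ to $z'$.

Otherwise $y$ visits some open wall at times which accumulate at its final time. Choose two such visits $a'$ and $a''$, in that order, such that $a''$ is strictly closer to $\Lambda$ than $a'$ is. These points lie in a common half-plane bounded by $\Lambda$. Hence $a''=h(a')$ for a homothety $h$ with ratio $q \in (0,1)$ and centre $z'' \in \Lambda$. Let $c'$ and $c''$ be the costs of the parts of $y$ which follow $a'$ and $a''$ respectively. The image of the second part under $h^{-1}$ is a solution of $F^\rho$ from $a'$ to $\Lambda$, so the minimality of $y$ gives $c' \leq c''/q$. Consequently
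\[
\ell(a')-\ell(z'')=\frac{\ell(a')-\ell(a'')}{1-q}=\frac{c'-c''}{1-q} \leq c'.
\]
Thus $\ell(z'') \geq \ell(z')\geq\ell(z)$, and $z''$ is a multiple of $z$ by a factor of at least one. Lemma~\ref{le:straight} provides chains from $a$ to $a'$ and from $a'$ to $h(a')$, all of whose labels contain $\rho$ and hence $z''$. This gives a chain followed by a spiral from $a$ to $z''$.

For the second assertion we apply the same argument to solutions of least cost from $\Lambda$ to $x(t)$, with the direction of time reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
We may assume that $F$ has no radial point. Call a sequence of points $x_0,\ldots,x_m$ a \emph{certificate} if its terms are not all equal, if $x_m=\lambda x_0 \neq 0$ for some $\lambda \geq 1$, and if each term is joined to the next by a move or a spiral. A certificate yields a solution of positive duration from $x_0$ to $\lambda x_0$. This can be repeated indefinitely by rescaling, so the inclusion is not asymptotically stable. Once we prescribe the kind of each step and all of the labels involved, the existence of a certificate is a first-order sentence. There is therefore an algorithm which terminates if and only if a certificate exists.

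Suppose that $F$ is not asymptotically stable. By Lemma~\ref{le:time} and Theorem~\ref{th:pb} it has a simple cycle with multiplier at least one, and we may suppose that this cycle starts outside the rays. It meets each ray at most once. Near each such meeting we replace the cycle by the steps given in Lemma~\ref{le:landing}, and we rescale the remainder of the cycle by the factor $\mu/\mu' \geq 1$. To the intervening portions we apply Lemma~\ref{le:straight}, taking care to retain two points with distinct projections as vertices. The result is a certificate. In view of Lemmas~\ref{le:time} and~\ref{le:semi} the theorem follows.
\end{proof}

\subsection{Asymptotic stability of conewise linear systems}

Let $\mathcal{T}$ denote the first-order theory of the ordered field $\R$ equipped with the exponential function and with the restrictions of sine and cosine to $[0,2\pi]$. By a theorem of A.~Macintyre and A.J.~Wilkie, Schanuel's conjecture implies that $\mathcal{T}$ is decidable: see \cite{MW96} and, for the trigonometric functions, \cite[Theorem~3.1]{Ma16}.

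\begin{theorem}\label{th:conewise}
There is an algorithm which, given an oracle for $\mathcal{T}$, decides whether a given conewise linear system on $\R^3$ is asymptotically stable. In particular this problem is decidable if Schanuel's conjecture is true.
\end{theorem}

Each chamber now carries a single linear vector field. On a wall, the normal components of the two adjacent fields are linear functions. We cut each wall along the at most two rational rays on which these functions change sign. In this subsection the resulting pieces are counted as walls and the cuts as rays. On each open wall, each of the two adjacent fields then points everywhere strictly towards the wall, or everywhere strictly away from it, or is everywhere tangent to it. A wall is \emph{transversal} if one field points strictly towards it and the other strictly away. The same definition applies to piecewise constant systems, for which no cuts are needed.

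\begin{lemma}\label{le:walls}
Let $x$ be a solution of a conewise linear or piecewise constant system which is defined on an open interval $J$ and meets no ray. Then $x$ lies in non-transversal walls only during an initial and a final portion of $J$, either of which may be empty, and each of which is spent in a single wall. Its visits to transversal walls occur at isolated times in $J$, and each such wall is always crossed in the same direction.
\end{lemma}

\begin{proof}
The statements on transversal walls are clear. A solution can arrive at an open wall from a chamber only if the field of that chamber points strictly towards the wall, because a tangent field leaves the plane of the wall invariant. Similarly it can depart into a chamber only if the field of that chamber points strictly away. For a non-transversal wall, one of these two events is therefore impossible on both sides. Thus if $x(t)$ lies in such a wall then $x$ lies in it at all earlier times or at all later times in $J$.
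\end{proof}

We shall also use a familiar consequence of the Jordan curve theorem: if a Jordan curve meets an open arc only by crossing it, and always in the same direction, then it meets the arc at most once.

\begin{proof}[Proof of Theorem~\ref{th:conewise}]
We may assume that there is no radial point. Suppose that the system is not asymptotically stable, so that by Theorem~\ref{th:pb} it has a simple cycle with multiplier at least one. This cycle meets each ray and each open transversal wall at most once. By Lemma~\ref{le:walls} it consists of finitely many arcs, each of which is either an arc $t\mapsto e^{tA_i}x$ in $C_i$ or an arc in a non-transversal wall.

Consider an arc of the second kind. Write the points of the wall as $e^r((1-\xi)a+\xi b)$, where $a$ and $b$ are rational generators of the wall and $\xi \in [0,1]$. The velocities which are available in the open wall and tangent to it are the convex combinations of two vector fields
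\[
(\dot\xi,\dot r)=(P_j(\xi),Q_j(\xi)),\qquad j=1,2.
\]
These are the two adjacent linear fields if both are tangent to the wall, and otherwise both are equal to Filippov's sliding field. In either case $P_j$ and $Q_j$ are rational functions over $\Q$, and being bounded they have no poles in $[0,1]$. Since the cycle is simple, $\xi$ is strictly monotone along the arc, and we may suppose that it increases through an interval $[\xi_0,\xi_1]$. We have $\max\{P_1,P_2\}>0$ on this closed interval, since otherwise an inequality $\dot\xi\leq C|\xi-\xi_*|$ would prevent $\xi$ from reaching or leaving some value $\xi_*$ in finite time. Define
\[
R(\xi)\coloneqq\max\{Q_j(\xi)/P_j(\xi) \colon P_j(\xi)>0\}.
\]
Since there is no radial point, every available velocity with $\dot\xi=0$ has $\dot r<0$. This has two consequences. Firstly, $Q_j \leq RP_j$ also when $P_j \leq 0$, as we see by considering the convex combination of the two fields for which $\dot\xi=0$. Hence $\dot r \leq R(\xi)\dot\xi$ along the arc. Secondly, $Q_j/P_j \to -\infty$ as $P_j$ decreases to zero, whereas $R$ is bounded below. We may therefore divide $[\xi_0,\xi_1]$ into finitely many closed intervals on each of which $P_j>0$ and $R=Q_j/P_j$ for a single $j$. By following the corresponding fields we traverse $[\xi_0,\xi_1]$ in finite time, and $r$ increases by at least as much as it does along the original arc.

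After rescaling, we have obtained a cycle with multiplier at least one which is made of finitely many arcs of two kinds. An arc of the first kind has the form $e^{tA_i}x$ and lies in $C_i$. An arc of the second kind follows a field $(P_j,Q_j)$ across a closed interval on which $P_j\neq 0$, and changes $r$ by $\int Q_j/P_j\,d\xi$. This integral is an explicit combination of rational functions, logarithms and arctangents with algebraic coefficients. On a bounded time interval the entries of $e^{tA_i}$ are explicitly definable from the exponential and the restricted trigonometric functions. So for each $m$, the existence of such a cycle with at most $m$ arcs, each linear arc having duration at most $m$, is expressed by a computable sentence in the language of $\mathcal{T}$. The system fails to be asymptotically stable if and only if one of these sentences is true, and Lemma~\ref{le:semi} completes the proof.
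\end{proof}

\subsection{Lyapunov and asymptotic stability of piecewise constant systems}

We now give the positive half of the answer to Question~\ref{qu:main}.

\begin{theorem}\label{th:pcd}
For piecewise constant systems on $\R^3$, Lyapunov stability and asymptotic stability are decidable, both with respect to solutions and with respect to executions.
\end{theorem}

Asymptotic stability with respect to solutions is covered by Theorem~\ref{th:poly}. The other three properties are not detected by Lemma~\ref{le:semi}, and for these we need an a priori bound on the size of an obstruction. We obtain it by cutting an arbitrary chain into short chains which are almost closed, and then using the fact that a linear image of a polyhedral cone is closed.

We treat the two notions of trajectory together. For solutions we define $K_\tau$ by \eqref{eq:K}, and for executions we define instead
\[
K_\tau\coloneqq\cone\{v_i \colon \tau\subseteq C_i \text{ and } v_i \in \Span\tau\}.
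\]
Moves and chains are then as in Definition~\ref{de:chain}. In both cases the cone $K_\sigma$ of a chamber is generated by a single vector $v_\sigma$, and $K_E=\{0\}$ for every transversal wall $E$. A move with label $\tau$ is \emph{proper} if its endpoints are distinct and the open segment between them lies in $\tau^\circ$. A chain is proper if all of its moves are.

\begin{lemma}\label{le:realise}
If a chain avoids the origin, then some trajectory passes through its vertices in order.
\end{lemma}

\begin{proof}
This is clear except for executions and for a move in a wall which is tangent to both adjacent velocities $v$ and $v'$. Cut such a move into very short moves. Each of these is a diagonal of a small, possibly degenerate parallelogram with sides parallel to $v$ and $v'$. Near any nonzero point the wall coincides with a plane or a half-plane, so at least one of the two other vertices of the parallelogram lies in the wall. The two sides through that vertex form an execution.
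\end{proof}

If $K_\tau\cap\tau$ contains a nonzero vector $v$ then $v,2v,3v,\ldots$ are the vertices of a chain, and the system is not Lyapunov stable. This can be tested, so from now on we assume that
\begin{equation}\label{eq:inward}
K_\tau\cap\tau=\{0\}\quad\text{for every cell }\tau.
\end{equation}
It follows that no chain leaves the origin. By separation we may choose for each $\tau$ a linear functional $\ell_\tau$ which is positive on $\tau\setminus\{0\}$ and non-positive on $K_\tau$. In particular a single move multiplies the norm by at most a fixed constant.

\begin{lemma}\label{le:reduce}
If the growths of the proper chains which avoid the origin are bounded above, then the system is Lyapunov stable.
\end{lemma}

\begin{proof}
By continuity it suffices to bound the growth of trajectories on compact intervals which avoid the origin. Such an execution becomes a proper chain when it is subdivided according to the fan and its constant pieces are deleted. Consider instead a solution. Cut it into finitely many pieces, each lying in the star of a ray, and replace the part of each piece between its first and last visits to that ray by a single move. We may thus assume that the set of times spent in rays is a finite union of closed intervals. Lemma~\ref{le:walls} applies to each complementary interval.

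Suppose that crossings of walls accumulate at the right endpoint of one of these intervals, at which time the solution lies in a ray $\rho$. The solution then winds infinitely often around $\rho$. Hence all of the walls containing $\rho$ are transversal with a common sense of rotation, and a full turn multiplies the distance from $\rho$ by a constant $q<1$. In this situation no solution can leave $\rho$, since a solution in $\St(\rho)\setminus\rho$ cannot approach $\rho$ when it is followed backwards in time. So our solution stays in $\rho$ from then on, and by \eqref{eq:inward} its norm does not increase. Symmetrically, if crossings accumulate at the left endpoint of an interval then the solution lay in a ray at all earlier times.

We may therefore delete an initial and a final portion of the solution, each with growth at most $1$, so that what remains passes through finitely many open cells in succession. Each stay in an open cell gives a move. We delete the trivial moves, and give each of the others as its label the smallest cell which contains its endpoints, as \eqref{eq:K} permits. The result is a proper chain.
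\end{proof}

Consider a chain with vertices $x_0,\ldots,x_m$ which avoids the origin. Besides its growth $g$ we consider its \emph{gap} $\delta$, which is the angle between $x_0$ and $x_m$, and its \emph{weight}
\[
\omega\coloneqq\sum_{j=1}^m\log\frac{\ell_{\tau_j}(x_{j-1})}{\ell_{\tau_j}(x_j)},
\]
where $\tau_1,\ldots,\tau_m$ are its labels. We call the chain \emph{closed} if $\delta=0$. Let $n$ be the number of cells, and call a chain \emph{short} if it has at most $4n$ moves. The monotonicity argument in the next proof is the classical one, and was applied to planar piecewise constant vector fields by Maler and Pnueli \cite{MP93}.

\begin{proposition}\label{pr:decompose}
There is a constant $D$, depending only on $n$, with the following property. For every proper chain which avoids the origin there exist finitely many short chains whose growths add up to its growth, whose weights add up to its weight, and whose gaps add up to at most $D$.
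\end{proposition}

\begin{proof}
We apply two operations to the given chain and to every closed chain with at least four moves which is produced along the way. Closed chains are read cyclically.
\begin{enumerate}[(i)]
\item If two consecutive moves have the same label, we split them off if together they form a closed chain, and otherwise merge them into one move.
\item If two non-consecutive moves have intersecting projections, we split the chain at such an intersection.
\end{enumerate}
A merged move is again proper. Indeed, consecutive moves in a chamber are collinear, and in a wall the open segment between two points with distinct projections lies in the open wall. The operations preserve total growth and total weight. Each of them reduces the number of moves in the original chain, or replaces a closed chain by closed chains with fewer moves, so the process terminates. It remains to treat a chain with at least four moves to which neither operation applies.

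In such a chain, non-consecutive moves have disjoint projections. Hence a move with two neighbours does not project to a point, and two consecutive such moves meet in projection only at their common endpoint. If the chain is closed, its projection is therefore a Jordan polygon. If it is not closed, we set aside its first and last moves as short chains, and the remainder projects to a simple arc.

Call a vertex \emph{regular} if it lies in an open transversal wall. No vertex between two moves lies in an open chamber, since the labels of the two moves would be equal. If both neighbours of a vertex in an open wall are moves labelled by chambers, then the wall is transversal. A move labelled by a wall $E$ cannot have both endpoints in $E^\circ$: its two neighbours would be labelled by chambers, the first arriving at $E$ and the second departing from it, so $E$ would be transversal and $K_E=\{0\}$. Thus, apart from the two ends of the arc, each vertex which is not regular lies in a ray or is adjacent to a vertex which does. Each ray contains at most one vertex, so at most $3n+2$ vertices are not regular, and at most $3n$ in the closed case. A Jordan polygon crosses each transversal wall at most once. Hence in the closed case the chain is short, and its gap is zero.

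In the remaining case we set aside every move which has an endpoint that is not regular. The number of such moves is bounded in terms of $n$, and each has gap at most $\pi$. This leaves a bounded number of subchains with only regular vertices. Fix one of them, and suppose that it makes two successive visits to a wall $E'$. The projection of the part between these visits, together with the arc of $E'\cap S^2$ which joins its ends, is a Jordan curve. The subchain is simple and crosses $E'$ in only one direction, so this curve separates the part before the first visit from the part after the second. We draw two conclusions. Firstly, the successive visits to any one wall are monotone along it. Secondly, between two successive visits to a wall $E$ the subchain cannot visit another wall $E'$ twice. For the resulting Jordan curve would be disjoint from the connected set $E^\circ\cap S^2$ and yet would separate two of its points.

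Now let $E$ be the wall which contains the first vertex of the subchain, and cut the subchain at each of its visits to $E$. The pieces between successive visits have at most $n$ moves, and by monotonicity their gaps add up to at most $\pi$. Set aside the move which follows the last visit, and repeat the procedure with what is left. No wall is used twice, so the procedure ends after at most $n$ stages. The proposition follows.
\end{proof}

\begin{proposition}\label{pr:lyapunov}
The following are equivalent:
\begin{enumerate}[(i)]
\item The system is Lyapunov stable.
\item There is no short chain from a point $w \neq 0$ to $\lambda w$ with $\lambda>1$. Moreover, there is no pair of short chains with the same sequence of labels such that one leads from a point $w \neq 0$ to $w$ and the other leads from some point $u$ to $u+w$.
\item There is a constant $C$ such that $g \leq C\delta$ for every short chain which avoids the origin.
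\end{enumerate}
\end{proposition}

\begin{proof}
The chains with a given sequence of $m$ labels, regarded as tuples $(x_0,\ldots,x_m)$, form a polyhedral cone. We begin with (i)$\Rightarrow$(ii). A chain from $w$ to $\lambda w$ may be repeated by rescaling. Given a pair as in (ii), we add $j$ times the first chain to the second and obtain a chain from $u+jw$ to $u+(j+1)w$ for each $j \geq 1$. In both cases concatenation gives chains which avoid the origin and have arbitrarily large growth. By Lemma~\ref{le:realise} the system is not Lyapunov stable.

Suppose that (iii) is false. Then there is a sequence of short chains, all with the same labels and with $\|x_0\|=1$, such that $g>0$ and $\delta/g \to 0$. Their vertices are bounded, so $g$ is bounded and $\delta \to 0$. After passing to a subsequence, the chains converge to a chain from a unit vector $w$ to $\lambda w$, where $\lambda \geq 1$. If $\lambda>1$ then (ii) is false. If $\lambda=1$ then $g \to 0$, and
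\[
\frac{x_m-x_0}{g}=\frac{e^g-1}{g}\,x_0+O\left(\frac{\delta}{g}\right)\longrightarrow w.
\]
The set of all displacements $x_m-x_0$ of chains with these labels is a linear image of a polyhedral cone. It is therefore a closed cone, and so contains $w$. Hence (ii) is again false.

Finally, (iii) and Proposition~\ref{pr:decompose} bound the growth of every proper chain by $CD$, which implies (i) by Lemma~\ref{le:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pcd}]
There are only finitely many sequences of at most $4n$ labels, so condition (ii) of Proposition~\ref{pr:lyapunov} is a first-order sentence. This decides Lyapunov stability for both notions of trajectory. It remains to consider asymptotic stability with respect to executions. We claim that a Lyapunov stable system has this property if and only if every $v_i$ is nonzero and no non-constant short chain satisfies $x_m=x_0$. This is again a first-order sentence.

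If the condition fails then there is a nonzero execution which is constant or, by Lemma~\ref{le:realise}, periodic. Suppose that it holds. Then no $K_\tau$ contains a line, since otherwise a move in $\tau^\circ$ could be retraced. By \eqref{eq:inward} the cone $\tau-K_\tau$ also contains no line, so we may choose each $\ell_\tau$ to be strictly negative on $K_\tau\setminus\{0\}$.

For a fixed sequence of at most $4n$ labels, the tuples of increments $(x_j-x_{j-1})_{j=1}^m$ form a closed cone, and the sum of the increments vanishes only at the apex of this cone. Hence $\sum_j\|x_j-x_{j-1}\|$ is at most a constant times $\|x_m-x_0\|$. It follows that there is a constant $C'$ such that
\begin{equation}\label{eq:weight}
\omega \leq C'(|g|+\delta)
\end{equation}
for all short chains avoiding the origin. Indeed, if $|g|+\delta$ is small then all of the vertices lie within distance $O(|g|+\delta)\|x_0\|$ of $x_0$. In the contrary case we use the estimate $\omega=-g+O(1)$, which holds because $\ell_\tau$ is comparable to the norm on $\tau$.

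By Proposition~\ref{pr:lyapunov}(iii), short chains also satisfy $|g| \leq 2C\delta-g$. Summing \eqref{eq:weight} over the chains given by Proposition~\ref{pr:decompose}, we find that every proper chain avoiding the origin satisfies
\[
\omega \leq C'\big((2C+1)D-g\big).
\]
An execution on $[0,\infty)$ cannot reach the origin, since it could neither stay there nor leave. It is bounded, and its velocities are nonzero, so its weight increases at least linearly with time. Its growth therefore tends to $-\infty$, which proves the claim.
\end{proof}

\section{Undecidability in dimension four and higher}\label{se:undec}

\subsection{Statement and overview}

We now complete the answer to Question~\ref{qu:main}.

\begin{theorem}\label{th:undec}
Let $d \geq 4$. For piecewise constant systems on $\R^d$, Lyapunov stability and asymptotic stability are undecidable, both with respect to solutions and with respect to executions. Both properties are also undecidable for conewise linear systems on $\R^d$.
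\end{theorem}

Two of the coordinates will form a clock, and two more will hold the configuration of a machine, measured in units of the radius of the clock. The machine makes one step during each revolution. The clock turns whatever the other coordinates may do, and its radius can change only while it passes through a single sector. This is what allows us to control the trajectories which encode no computation. The representation of a machine by affine maps of rectangles is due to C.~Moore \cite{Mo90}, and the simulation of machines by piecewise constant vector fields to Asarin, Maler and Pnueli \cite{AMP95}. The use of mortality to handle all initial conditions at once follows \cite{BBKT01}.

\subsection{Reversible machines}

A \emph{two-stack machine} has a finite set of states and an alphabet $\{1,\ldots,k\}$. A \emph{configuration} consists of a state and two infinite words. A \emph{rule} $(p,a,b)\to(q,a',b')$, in which $a,b,a',b'$ are finite and possibly empty words, applies to the configurations in state $p$ whose words begin with $a$ and $b$. It replaces these prefixes by $a'$ and $b'$ and changes the state to $q$. We call a machine with finitely many rules \emph{reversible} if its rules have pairwise disjoint domains and pairwise disjoint ranges. It is \emph{mortal} if no configuration has an infinite run.

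J.~Kari and N.~Ollinger \cite{KO08} proved that it is undecidable whether a given reversible Turing machine has a configuration, with arbitrary contents on the whole of its tape, from which it runs forever. Cutting the tape at the head turns such a machine into a reversible two-stack machine. Hence mortality is undecidable for reversible two-stack machines. For Lyapunov stability we need a second family of machines, which we make reversible by recording a history in the manner of C.H.~Bennett \cite{Be73}.

\begin{lemma}\label{le:restart}
From a two-counter machine $\mathcal{M}$ one can compute a reversible two-stack machine with a distinguished state $*$ which has the following properties. The only rule entering $*$ has the form $(f,\varnothing,\varnothing)\to(*,1,1)$. A run which starts in state $*$ reads only letters which it has itself written. If $\mathcal{M}$ halts when started with empty counters then every such run returns to $*$, and otherwise every such run is infinite and never returns to $*$.
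\end{lemma}

\begin{proof}
We use the letter $1$, a marker $\#$, a separator, and a set of \emph{history letters}. There is one history letter for each branch of each instruction of $\mathcal{M}$, and one more for the start. Counter values $i$ and $j$ are represented by words beginning with $h1^i\#$ and $1^j\#$, where $h$ is a word in the history letters. From $*$ the machine pushes $\#$ onto both stacks, pushes the starting history letter onto the first, and enters the initial state of $\mathcal{M}$. We let $f$ be the halting state of $\mathcal{M}$.

An instruction on the second counter is performed by one rule for each branch, which also pushes the history letter of that branch onto the first stack. An instruction on the first counter is performed as follows, using states of its own. The machine pushes the separator onto the second stack and enters a state in which it moves history letters, one at a time, from the first stack to the second. When $1$ or $\#$ appears it performs the instruction. We write the rules for this step so that their output on the first stack is a nonempty word in $1$ and $\#$. It then enters a state, depending on the branch taken, in which it moves the history letters back. Finally it removes the separator, pushes the new history letter onto the first stack, and enters the next state of $\mathcal{M}$.

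The domains of the rules are clearly disjoint. Rules entering a state of $\mathcal{M}$ are distinguished by the history letter which they push. Rules entering a state of the first auxiliary kind are distinguished by the letter which they leave on top of the second stack. Rules entering a state of the second kind are distinguished by the word which they write on the first stack. The ranges are therefore disjoint, and the other assertions are immediate.
\end{proof}

Given a reversible two-stack machine, define $\phi_j(t)\coloneqq(t+2j-1)/(2k+1)$ for each letter $j$, and let $I_a\coloneqq\phi_{a_1}\circ\cdots\circ\phi_{a_m}([0,1])$ for each word $a=a_1\cdots a_m$. Assign to the states $q$ pairwise disjoint integer translates $S_q$ of the closed unit square. The $i$-th rule $(p,a,b)\to(q,a',b')$ determines a rectangle $R_i$, namely the copy of $I_a\times I_b$ in $S_p$. It also determines an affine map $f_i$, with positive diagonal linear part, which takes $R_i$ onto the copy of $I_{a'}\times I_{b'}$ in $S_q$. By reversibility the rectangles $R_i$ are pairwise disjoint, and so are the rectangles $f_i(R_i)$. Let $R\coloneqq\bigcup_iR_i$, and let $\Phi\colon R\to\R^2$ be equal to $f_i$ on each $R_i$.

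The \emph{address} of $t\in[0,1]$ is the longest finite or infinite word $a$ such that $t$ lies in $I_{a'}$ for every finite prefix $a'$ of $a$. A point of $S_p$ lies in $R_i$ precisely when the $i$-th rule applies to the state $p$ and the addresses of its two coordinates. In that case $f_i$ changes the addresses as the rule prescribes. Every infinite word is an address, and a finite address may be extended arbitrarily to an infinite word. It follows that $\Phi$ has an infinite forward orbit if and only if the machine is not mortal. For the machine of Lemma~\ref{le:restart}, it also follows that the orbit of every point of $S_*$ imitates the run from state $*$.

\begin{lemma}\label{le:route}
One can compute a function $V\colon\R^2\times[0,1]\to\Q^2$, constant on the pieces of a finite rational polyhedral partition and zero outside a bounded set, with the following property. For every $\zeta_0 \in R$, the equation $d\zeta/ds=V(\zeta,s)$ has exactly one Filippov solution with $\zeta(0)=\zeta_0$. This solution is an execution and satisfies $\zeta(1)=\Phi(\zeta_0)$.
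\end{lemma}

\begin{proof}
Consider a finite family of disjoint rectangles. An \emph{elementary operation} moves one of them, say $X$, by a map $(x,y)\mapsto(ax+b,y)$ with $a>0$, or by the analogous vertical map. We require that the displacement $(a-1)x+b$ does not vanish on $X$, and that the convex hull of $X$ and its image is disjoint from the other rectangles. The inverse of an elementary operation is elementary.

To realise such an operation, write the displacement as $\kappa\psi(x)$, where $\kappa\in\Q$ and where $\psi$ is affine with values in $(0,1)$ on $X$. Take a slightly larger rectangle around the convex hull. Let $V=(\kappa,0)$ at those points $(x,y,s)$ above this rectangle at which $s+\psi(x)>1$, and let $V=0$ elsewhere. Along a solution which starts in $X$, the quantity $s+\psi(x)$ increases at rate $1$ below the plane $s+\psi(x)=1$ and at rate $1+\kappa\psi'=a>0$ above it. So the solution crosses this plane once, is unique, and is displaced by exactly $\kappa\psi(x)$. Solutions starting in the other rectangles are constant. A finite sequence of operations is realised by placing these fields on consecutive intervals of $s$ and rescaling.

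By contracting towards points just outside them, we can shrink all of the $R_i$ to very small squares of a common size, and likewise all of the $f_i(R_i)$. The first family of squares can be carried to the second by horizontal and vertical translations, one square at a time and passing through unoccupied intermediate positions. The resulting composition takes $R_i$ onto $f_i(R_i)$ by an affine map with positive diagonal linear part, and this map can only be $f_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:undec}}

Write the points of $\R^d$ as $(u,z)\in\R^2\times\R^{d-2}$, and let $r\coloneqq\max\{|u_1|,|u_2|\}$. When $u_1>0$ we also write $s\coloneqq u_2/u_1$ and $\zeta\coloneqq(z_1,z_2)/u_1$. Choose a rational $B$ such that $(-B,B)^2$ contains all of the squares $S_q$ and the projection to $\R^2$ of the support of $V$. Let $\kappa\colon\R^2\to[-\frac12,\frac12]$ be a rational piecewise constant function, to be specified below.

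We start from the vector field for which $\dot z=0$ and for which $u$ travels anticlockwise at unit speed around the squares $r=\text{const}$. Thus $\dot u=(0,1)$ where $u_1>|u_2|$. We modify this field in three ways:
\begin{enumerate}[(i)]
\item In the \emph{gate}, where $u_1>0$ and $-1<s<0$, we set $\dot u=(\kappa(\zeta),1)$.
\item Where $u_1>0$ and $0<s<1$, we set $(\dot z_1,\dot z_2)=V(\zeta,s)$.
\item For each $j$, we set $\dot z_j=-\sgn z_j$ where $|z_j|>Br$.
\end{enumerate}
In the region where (iii) overrides (ii) the function $V$ is zero. All of the regions involved are finite unions of rational polyhedral cones, so after subdivision we obtain a piecewise constant system.

Its solutions have the following properties. Where $u \neq 0$, every available velocity satisfies $\det(u,\dot u) \geq r/2$. Hence $u$ turns strictly anticlockwise, and spends a null set of times on the boundaries of the sectors. The radius $r$ is constant outside the gate. If a solution leaves the gate with $\zeta \in R$, then by Lemma~\ref{le:route} it next enters the gate with $\zeta$ replaced by $\Phi(\zeta)$. Finally, $|z_j|$ decreases at unit rate whenever it exceeds $Br$, including when $u=0$. Therefore
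\begin{equation}\label{eq:z}
|z_j(t)| \leq \max\Big\{|z_j(0)|,\ B\sup_{t'\leq t}r(t')\Big\},
\end{equation}
and $z(t) \to 0$ whenever $r(t) \to 0$.

\emph{Asymptotic stability.} Take any reversible two-stack machine, and let $\kappa=0$ on $R$ and $\kappa=-\frac12$ elsewhere. Then $r$ is non-increasing along every solution, so by \eqref{eq:z} the system is Lyapunov stable. If the machine is not mortal, then an infinite orbit of $\Phi$ gives an execution on $[0,\infty)$ with $r\equiv 1$ and with $z_j\equiv0$ for $j \geq 3$. Conversely, suppose that some solution does not tend to zero. Then $r$ decreases to a positive limit. By Lemma~\ref{le:limit} the time translates of the solution accumulate on a solution along which $r$ is a positive constant. Since $R$ is closed, this solution has $\zeta \in R$ throughout each passage through the gate, and $\zeta$ is constant during that passage. These values of $\zeta$ form an infinite orbit of $\Phi$. Thus for either notion of trajectory, the system is asymptotically stable if and only if the machine is mortal.

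\emph{Lyapunov stability.} Take the machine given by Lemma~\ref{le:restart}. The square $H'\coloneqq\Phi(S_f)$ lies in the interior of $S_*$. Choose a closed rational square $H$ in the interior of $S_*$ which contains $H'$ in its own interior. Choose a rational $\kappa_0\in(0,\frac12)$ so small that, for all $\lambda\in[(1+\kappa_0)^{-1},1]$, the set $\lambda H'$ lies in the interior of $H$ and $\lambda H$ lies in $S_*$. Let $\kappa=\kappa_0$ on $H$ and $\kappa=0$ elsewhere. A passage through the gate then multiplies $r$ by a factor between $1$ and $1+\kappa_0$.

Suppose that $\mathcal{M}$ does not halt, and consider a solution on an interval during which $u \neq 0$. If $r$ increases during some passage through the gate, then $\zeta \in H$ at some moment of that passage, and so the solution leaves the gate with $\zeta \in S_*$. From then on it imitates the run from state $*$. In every later passage $\zeta$ lies in a square $S_q$ with $q \neq *$, and $r$ is constant. Hence $r$ increases by a factor of at most $1+\kappa_0$ in total. By continuity no solution can leave the set $u=0$, and by \eqref{eq:z} the system is Lyapunov stable.

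Suppose instead that $\mathcal{M}$ halts, and consider an execution which enters the gate with $\zeta \in H'$ and with $z_j=0$ for $j\geq 3$. It leaves the gate with $r$ multiplied by $1+\kappa_0$ and with $\zeta \in S_*$. It then imitates the run from state $*$, and so enters the gate again with $\zeta \in H'$ after finitely many revolutions. It is therefore unbounded. Thus for either notion of trajectory, the system is Lyapunov stable if and only if $\mathcal{M}$ does not halt. The latter property is undecidable by Minsky's theorem \cite{Mi67}.

Finally, if $F$ is a piecewise constant system then $\|x\|_1F(x)$ is a conewise linear system, once each cone has been subdivided by the orthants. The last assertion of the theorem therefore follows from Lemma~\ref{le:time}. \qed

\section{Generalisations and directions for future work}\label{se:future}

The hybrid automata of \cite{PV13} may carry a discrete mode which is not determined by the position. Theorem~\ref{th:undec} applies to that larger class, but Theorem~\ref{th:pcd} does not. Two trajectories in different modes can cross without it being possible to pass from one to the other, and the splitting operation on which \S\ref{se:core} and \S\ref{se:app} depend is then unavailable. We make no claim about such automata in dimension three.

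We have decided Lyapunov stability only when each chamber carries a single velocity. For a general polyhedral inclusion a wall may be crossed in both directions, and the proof of Proposition~\ref{pr:decompose} breaks down. For conewise linear systems the arcs with a given itinerary no longer form a polyhedral cone, which was essential in Proposition~\ref{pr:lyapunov}. We therefore ask:

\begin{question}
Is Lyapunov stability decidable for polyhedral inclusions on $\R^3$? Is it decidable for conewise linear systems on $\R^3$ if Schanuel's conjecture is assumed?
\end{question}

Theorem~\ref{th:pb} and Lemma~\ref{le:semi} apply to every semialgebraic homogeneous inclusion on $\R^3$. For any class of such inclusions, deciding asymptotic stability thus reduces to recognising a simple cycle with multiplier at least one when such a cycle exists. It would be interesting to know for which other classes this can be done, and whether the appeal to Schanuel's conjecture in Theorem~\ref{th:conewise} can be avoided.

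\end{document}
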